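# Which Forecasts Can Be Evaluated with Proxies?

Claude

*Autonomous unpublished manuscript*

**Abstract.** When forecasts of a moment are compared, the observation may be replaced by a less noisy proxy without changing their ranking. We determine the functionals and strictly consistent losses for which this is possible. Proxies that share the conditional functional of the observation preserve unconditional dominance exactly for moments. Under a continuity condition, which cannot be dropped, they preserve conditional dominance exactly for ratios of moments, possibly censored. For quantiles and for expectiles other than the mean, no finite number of continuous matching conditions suffices. This answers a question of Holzmann and Klar. Distribution-valued proxies escape the obstruction. For sign-symmetric intraday returns we find the proxy of minimal variance, simultaneously for all losses. With $m$ independent Gaussian returns of equal variance, it reduces the conditional variance of every loss difference by a factor of at least $m$.

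## 1 Introduction

Competing forecasts of a statistical functional $T$ are ranked by their average losses against an observed quantity $Y$. These averages can be very noisy, and it is attractive to replace $Y$ by a more informative proxy, as realized variance replaces the squared return in finance. This paper determines for which functionals such a replacement is legitimate, and what can be done for the others.

We start from Theorem 2 of Holzmann and Klar (2023). It states that for forecasts of a moment, a conditionally unbiased proxy leaves expected loss differences unchanged, and that a proxy of smaller conditional variance makes them less variable. Their Theorem 4 treats ratios of moments, using one proxy for each moment. These results extend work on volatility by Hansen and Lunde (2006), Patton (2011) and Laurent et al. (2013).

The closest converse is due to Hoga and Dimitriadis (2023). They require the proxy to have the correct conditional *mean*, and show that rankings are then preserved only by Bregman losses. They also show that a proxy which preserves all expected differences of a quantile loss has the same conditional distribution as $Y$. Holzmann and Klar ask whether this failure extends to other functionals, expectiles in particular, and whether proxies can improve the evaluation of probabilistic forecasts. Our results are as follows.

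1. We classify the pairs of functional and loss whose rankings survive every proxy with the correct conditional value of $T$. Unconditional dominance singles out moments (Theorem 3). Conditional dominance singles out ratios of moments and censored ratios (Theorem 5, our main result). The forecast space is arbitrary and no differentiability is assumed. The continuity hypothesis of Theorem 5 cannot be omitted (Proposition 7).
2. We bound the number of continuous conditions that a proxy must satisfy, whatever their form (Theorems 3 and 8). For expectiles and quantiles this number is infinite (Corollary 9).
3. For sign-symmetric intraday returns, we extend both parts of the theorem of Holzmann and Klar to every loss, including scores for probabilistic forecasts. The variance reduction is derived rather than assumed, and it is optimal (Theorem 10).
4. We show that a smaller variance need not raise the power of the unconditional Diebold–Mariano test, and give the exact condition for a smaller long-run variance (Proposition 11).

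Fissler and Ziegel (2019) study losses that rank forecasts by their distance from $T(F)$, a special case of the property classified in Theorem 5. Kartik et al. (2024) derive a rank-two form for single-crossing utilities when the alternatives can be mixed. Forecasts cannot be mixed in a conditional comparison, and this is the main difficulty here.

Section 2 gives examples and the framework. Sections 3 and 4 treat unconditional and conditional dominance, and Section 5 turns to general matching conditions. Section 6 introduces distribution-valued proxies, and Section 7 discusses testing.

## 2 Motivation and Basic Concepts

### 2.1 Motivating examples

Let $L(x,y)$ equal $(x-y)^2$ for $y<x$ and $3(x-y)^2$ otherwise. This loss is strictly consistent for the $3/4$-expectile. If $Y$ takes the values $-3$ and $1$ with equal probability, the expectile is $0$, so $\tilde Y=0$ is a proxy without any noise. The forecasts $-1$ and $3/2$ have expected losses $8$ and $41/4$ against $Y$, but $3$ and $9/4$ against $\tilde Y$. The proxy reverses the ranking.

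Next, let $Y>0$, $T=\mathbb E[Y^2]/\mathbb E[Y]$ and $L(x,y)=y(x-y)^2$. The expected loss difference of $x$ and $x'$ is
$$\mathbb E[Y]\,\big((x-T)^2-(x'-T)^2\big).$$
Its sign is determined by $T$, but its size is not. The same is true of the censored mean $T=\max\{\mathbb E[Y],0\}$, with squared loss and forecasts $x\ge0$. We shall see that these two examples show essentially all that can happen beyond moments.

### 2.2 Loss functions and statistical functionals

Let $\Theta$ be a convex class of distributions on a Borel space, and let $T$ map $\Theta$ onto a measurable space $A$ with at least two points. Let $L(x,y)$, $x\in A$, be a measurable loss whose differences $d(x,x',y)=L(x,y)-L(x',y)$ are integrable under each $F\in\Theta$. Put
$$\delta_F(x,x')=\mathbb E_F[d(x,x',Y)].$$
We assume that $L$ is *strictly consistent*, that is, $\delta_F(x,T(F))>0$ for $x\ne T(F)$. Since $\delta_F$ is affine in $F$, the level sets of $T$ are convex. We write $[F,H]$ for the segment of mixtures of $F$ and $H$. A real-valued $T$ is *mixture-continuous* if it is continuous on all such segments.

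Consider the linear span of the functions $F\mapsto\delta_F(x,x')$. Choose loss differences $h=(h_j)$ whose expectations form a basis of it, and call
$$\mu(F)=\mathbb E_F[h(Y)]$$
the *moment vector* of $L$. The *rank* of $L$ is the number of its components, which is also the dimension of the span of the functions $\delta_F$. The *dimension* of $L$ is the affine dimension of $\mu(\Theta)$. Both may be infinite.

Each $\delta_F(x,x')$ is a linear form in $\mu(F)$, and $\delta_G=c\,\delta_F$ if and only if $\mu(G)=c\,\mu(F)$. Hence $\mu(F)\ne0$, and $T(F)$ is a function of the *direction* $\{c\,\mu(F):c>0\}$. As $T$ is not constant, the rank is at least two. If it equals two, the directions form an arc without antipodal points, which we parametrize by an angle $\theta(F)$.

We say that $(T,L)$ is of

- *moment type* if $T(F)$ is a one-to-one function of $\mu(F)$;
- *ratio type* if $T(F)$ is a one-to-one function of the direction of $\mu(F)$;
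- *censored ratio type* if $L$ has rank two and $T(F)$ is a one-to-one function of $\min\{\max\{\theta(F),\theta_-\},\theta_+\}$, for constants $-\infty\le\theta_-<\theta_+\le\infty$.

**Lemma 1.** *Let $T$ be real-valued and mixture-continuous. If $(T,L)$ is of moment type, $L$ has dimension one. If it is of ratio type, $L$ has rank two.*

*Proof.* Otherwise there are three distributions with affinely, respectively linearly, independent moment vectors, and $T$ is injective on their convex hull. Label them so that $T(F_1)<T(F_2)<T(F_3)$. Then $T$ takes the value $T(F_2)$ on $[F_1,F_3]$, a contradiction. ∎

### 2.3 Dynamic forecasting and matching conditions

Let $(\mathcal F_t)$ be a filtration, and let forecasts $Z_t,Z_t'$ be $\mathcal F_t$-measurable. Let $F_t,\tilde F_t\in\Theta$ be the conditional distributions, given $\mathcal F_t$, of the observation $Y_{t+1}$ and of a proxy $\tilde Y_{t+1}$. Then
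$$\mathbb E[d(Z_t,Z_t',Y_{t+1})\mid\mathcal F_t]=\delta_{F_t}(Z_t,Z_t').$$
The forecast $Z_t$ *conditionally dominates* $Z_t'$ if this variable is nonpositive, and negative with positive probability. It *unconditionally dominates* $Z_t'$ if the expectation, assumed to exist, is negative.

For a map $R$ on $\Theta$, we call $\tilde Y_{t+1}$ an *$R$-proxy* if $R(\tilde F_t)=R(F_t)$ almost surely. The basic case is $R=T$. We say that $R$-proxies *preserve* a type of dominance if, for all such models and forecasts, it holds for $Y_{t+1}$ exactly when it holds for $\tilde Y_{t+1}$. A map $R:\Theta\to\mathbb R^n$ is called *continuous* if it is continuous on the convex hull of each finite subset of $\Theta$.

## 3 Unconditional Dominance and Moments

We first reduce both notions of preservation to static conditions.

**Lemma 2.**

*(i) $R$-proxies preserve conditional dominance if and only if $R(F)=R(G)$ implies $\operatorname{sign}\delta_F=\operatorname{sign}\delta_G$ on $A\times A$.*

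*(ii) They preserve unconditional dominance if and only if $R(F)=R(G)$ implies $\delta_F=\delta_G$.*

*Proof.* Sufficiency is clear in both parts. For necessity in (i), take $\mathcal F_t$ trivial and use constant forecasts in both orders.

For (ii), suppose that $R(F)=R(G)$ and $\delta_F(x,x')<e<\delta_G(x,x')$, where we may take $e\neq0$. Since $\delta_F$ takes both signs, there are $z,z'\in A$ and $p\in(0,1)$ with $pe+(1-p)\delta_F(z,z')=0$. Let $\mathcal F_t$ be generated by an event of probability $p$. On this event put $F_t=F$, $\tilde F_t=G$ and $(Z_t,Z_t')=(x,x')$. On its complement put $F_t=\tilde F_t=F$ and $(Z_t,Z_t')=(z,z')$. The expected loss difference is negative for the observation and positive for the proxy. ∎

**Theorem 3 (Unconditional dominance).**

*(i) $T$-proxies preserve unconditional dominance if and only if $(T,L)$ is of moment type. They then leave conditional and unconditional expected loss differences unchanged.*

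*(ii) There is a continuous $R:\Theta\to\mathbb R^n$ whose proxies preserve unconditional dominance if and only if $L$ has dimension at most $n$.*

We use the Borsuk–Ulam theorem: a continuous map from the unit sphere of $\mathbb R^j$ to $\mathbb R^n$, $n<j$, takes equal values at some pair of antipodal points. Its use for counting continuous parameters is familiar from approximation theory (DeVore et al., 1989).

*Proof.* (i): $T$ is always a function of $\mu$. By Lemma 2, preservation means that $\mu$ is also a function of $T$.

(ii): If the dimension is at most $n$, let $R$ consist of affine coordinates of $\mu$. Otherwise $\mu$ is injective on some $(n+1)$-dimensional simplex in $\Theta$. By the Borsuk–Ulam theorem no continuous $R$ is injective there, so the condition of Lemma 2(ii) fails. ∎

## 4 Conditional Dominance and Ratios of Moments

For conditional dominance only the signs of the loss differences must agree. We shall use the following hypothesis.

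**(C)** For all $F,H\in\Theta$, the function $\lambda\mapsto\delta_F\big(T((1-\lambda)F+\lambda H),\,T(F)\big)$ is continuous on $[0,1]$.

It holds, for instance, if $A$ is a metric space, $T$ is continuous along segments, and expected losses are continuous in the forecast.

The next lemma passes from equal signs to proportional values. Its proof solves a mean value equation of the kind studied by Aczél (1985).

**Lemma 4.** *Assume (C), and suppose that $T$-proxies preserve conditional dominance. Let $T(F)=T(G)=x_0$ and $u=\delta_F(\cdot,x_0)$. Then $\delta_G=c\,\delta_F$ for some $c>0$, or $u$ takes each value in $(0,\sup u)$ exactly once.*

*Proof.* Put $v=\delta_G(\cdot,x_0)$. By Lemma 2, $v=\psi\circ u$ for a strictly increasing $\psi$ with $\psi(0)=0$. By (C) and the surjectivity of $T$, the sets $u(A)$ and $v(A)$ are intervals. Hence $\psi$ is a homeomorphism between them.

Fix $H\in\Theta$ with $\rho=u(T(H))>0$, and put $w=\delta_H(\cdot,x_0)$.

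*Step 1: a convex curve.* For $a,b\ge0$ let
$$X(a)=T\Big(\frac{aF+H}{1+a}\Big),\qquad X'(b)=T\Big(\frac{bG+H}{1+b}\Big).$$
These are the unique minimizers of $au+w$ and $bv+w$. By (C), the function $q(a)=u(X(a))$ is continuous, with $q(0)=\rho$ and $q(a)\to0$ as $a\to\infty$. Adding the minimizing inequalities for two values of $a$ shows that $q$ is nonincreasing. Thus
$$J=\{a>0:0<q(a)<\rho\}$$
is an open interval and $q(J)=(0,\rho)$. Likewise, $u(X'(b))=\psi^{-1}(v(X'(b)))$ takes every value in $(0,\rho)$.

Let $r\in(0,\rho)$. Both $u$ and $v$ are constant on $\{u=r\}$. So any $X(a)$ or $X'(b)$ in this set is the unique minimizer of $w$ on it. Call this minimizer $x_r$, and put $k(r)=w(x_r)$.

For $a\in J$, the function $r\mapsto ar+k(r)$ has its unique minimum at $q(a)$. Thus $k$ has a strictly supporting line at every point of $(0,\rho)$, so it is strictly convex and continuous. For $0<r<s<\rho$ define
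$$\bar a(r,s)=\frac{k(r)-k(s)}{s-r}.$$
If $r=q(a_1)$ and $s=q(a_2)$, the minimizing property gives
$$a_2<\bar a(r,s)<a_1. \tag{1}$$
In particular $\bar a(r,s)\in J$. Conversely, each $a\in J$ equals $\bar a(r,s)$ for some $r<q(a)<s$ arbitrarily close to $q(a)$, because $ar+k(r)$ takes equal values on the two sides of its minimum.

*Step 2: ties.* Say that $x,x'$ *tie at* $a>0$ if
$$u(x)\ne u(x')\quad\text{and}\quad au(x)+w(x)=au(x')+w(x').$$
By Lemma 2, $x$ and $x'$ then have equal expected losses under every distribution with functional $X(a)$. Since $u(x)\neq u(x')$, it follows that $X(a)\ne x_0$, and that $X(a')\ne X(a)$ for all $a'\ne a$. By Step 1 there is a tie at each $a\in J$. Hence $q$ is strictly decreasing on $J$.

For $a\in J$ choose $b(a)\geq0$ with $X'(b(a))=X(a)$. Any tie at $a$ also satisfies $b(a)v(x)+w(x)=b(a)v(x')+w(x')$. Subtracting the two equations shows that $b(a)>0$ and
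$$\frac{v(x)-v(x')}{u(x)-u(x')}=\frac{a}{b(a)}=:\gamma(a). \tag{2}$$
Applied to $x_r$ and $x_s$, this gives
$$\frac{\psi(s)-\psi(r)}{s-r}=\gamma(\bar a(r,s)),\qquad 0<r<s<\rho. \tag{3}$$

*Step 3: $\gamma$ is affine on $J$.* For fixed $r$, the map $s\mapsto\bar a(r,s)$ is continuous and strictly decreasing. So (3) shows that $\gamma$ is continuous.

Suppose that $\gamma$ is not affine on some $[a',a'']\subset J$. Subtract its secant and change the sign if necessary. This gives a continuous function $e$ that vanishes at $a'$ and $a''$ and has a positive maximum. Let $a$ be its smallest maximizer.

Choose $r<s$ in $q([a',a''])$ with $\bar a(r,s)=a$, and let $r'=(r+s)/2$. The numbers $a_1=\bar a(r,r')$ and $a_2=\bar a(r',s)$ have average $a$. They satisfy $a_2<a<a_1$ by strict convexity, and they lie in $[a',a'']$ by (1). By (3), $\gamma(a)$ is the average of $\gamma(a_1)$ and $\gamma(a_2)$. Hence
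$$e(a)=\tfrac12\big(e(a_1)+e(a_2)\big)<e(a),$$
which is impossible.

Thus $\gamma(a)=\alpha+\beta a$, and (3) becomes
$$\psi(r)=\alpha r-\beta k(r)+\text{const},\qquad 0<r<\rho. \tag{4}$$

*Step 4: the two alternatives.* Suppose that $\beta\ne0$. Let $u(x)=r\in(0,\rho)$ and take $s\in(r,\rho)$. Then $x$ and $x_s$ tie at
$$a=\frac{w(x)-k(s)}{s-r}\ \ge\ \bar a(r,s).$$
Step 2 gives $q(a)>0$, and monotonicity gives $q(a)<\rho$. Hence $a\in J$. By (2) and (3), $\gamma(a)=\gamma(\bar a(r,s))$. Therefore $a=\bar a(r,s)$, so $w(x)=k(r)$ and $x=x_r$. This shows that $u$ takes each value in $(0,\rho)$ exactly once.

Finally, let $H$ vary, so that $\rho$ runs through $u(A)\setminus\{0\}$. By (4), $\psi$ is affine on $(0,\rho)$ if $\beta=0$, and strictly convex or strictly concave there if $\beta\ne0$. These intervals are nested, so the same case occurs for all $H$. In the first case $\psi$ is linear by continuity, and $\delta_G=c\,\delta_F$. The second case gives the other alternative. ∎

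**Theorem 5 (Conditional dominance).** *Under (C), $T$-proxies preserve conditional dominance if and only if $(T,L)$ is of ratio type or of censored ratio type.*

For a ratio of moments, the single condition $T(\tilde F_t)=T(F_t)$ therefore suffices for conditional dominance. Numerator and denominator need not be matched separately. The theorem also shows that preserving rankings and preserving expected loss differences, which coincide in the setting of Hoga and Dimitriadis (2023), differ in general.

*Proof.* Suppose first that conditional dominance is preserved.

Call a value $T(M)$ *inner* if $M\in[H_0,H_1]$ with $T(H_0)\ne T(M)$ and $T(H_1)\ne T(M)$. In this case, by (C), the function $\delta_M(\cdot,T(M))$ takes every small positive value both on $T([M,H_0])$ and on $T([M,H_1])$. These two sets share only $T(M)$, because level sets are convex. So the second alternative of Lemma 4 fails for $M$, and we obtain:
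$$\text{on the level set of an inner value, all }\delta_G\text{ are positive multiples of each other.} \tag{5}$$

Suppose that $(T,L)$ is not of ratio type. Then the second alternative of Lemma 4 holds for some $F$, with $x_0=T(F)$ and $u=\delta_F(\cdot,x_0)$. Fix $H$ with $T(H)\ne x_0$. We claim that every $\delta_{H'}$ lies in the span of $\delta_F$ and $\delta_H$.

If $T(H')\ne x_0$, choose $0<r<\min\{u(T(H)),u(T(H'))\}$. By (C), there are $M\in[F,H]$ and $M'\in[F,H']$ with $u(T(M))=u(T(M'))=r$. Hence $T(M)=T(M')$, and this value is inner. By (5), $\delta_{M'}$ is a multiple of $\delta_M$. As $M'\neq F$, the claim follows. If $T(H')=x_0$, apply this argument to $(1-\varepsilon)H+\varepsilon H'$, whose functional differs from $x_0$ for small $\varepsilon>0$.

Thus $L$ has rank two, and $T$ is a function of the angle $\theta$. Its level sets in the arc of angles are intervals. They are relatively closed, since $T(F)=x$ is equivalent to the inequalities $\delta_F(x,x')\le0$, $x'\in A$. A level interval with further angles on both sides belongs to an inner value, so by (5) it is a single point. Only a first and a last level interval can therefore be nondegenerate, and $(T,L)$ is of censored ratio type.

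Conversely, for ratio type the condition of Lemma 2(i) is immediate. For censored ratio type, fix $x\neq x'$. The linear form $\delta_F(x,x')$ in $\mu(F)$ is negative on the level interval of $x$ and positive on that of $x'$. It vanishes at only one angle of the arc, and this angle lies strictly between the two intervals. It thus belongs to neither a first nor a last level interval. All other level intervals are points, so the sign is constant on each level interval. ∎

For real-valued functionals, the classification takes a familiar form.

**Corollary 6.** *Let $T$ be mixture-continuous, and let $A$ be an open interval. Below, $\Lambda$ denotes a strictly monotone function, and $h,s$ denote real-valued $\Theta$-integrable functions.*

*(i) There is a strictly consistent loss for which $T$-proxies preserve unconditional dominance if and only if $T(F)=\Lambda(\mathbb E_F[h(Y)])$.*

*(ii) There is a strictly consistent loss satisfying (C) for which they preserve conditional dominance if and only if*
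$$T(F)=\Lambda\Big(\frac{\mathbb E_F[h(Y)]}{\mathbb E_F[s(Y)]}\Big),\qquad\text{where }\mathbb E_F[s(Y)]>0\text{ on }\Theta.$$

*Proof.* For sufficiency use $L(x,y)=s(y)\xi^2-2\xi h(y)$ with $\xi=\Lambda^{-1}(x)$, taking $s=1$ in (i).

Necessity in (i) follows from Theorem 3 and Lemma 1. In (ii), Theorem 5 and Lemma 1 give rank two. The functional is a continuous function of $\theta$ whose level sets are intervals, so it is monotone in $\theta$. Since $A$ is open, there is no first or last level interval. Hence there is no censoring, and the arc is open. It therefore lies in an open half-plane, which provides $s$. The angle is then a strictly monotone function of the ratio of a second coordinate of $\mu(F)$ to $\mathbb E_F[s(Y)]$. ∎

One might expect (C) to be merely a technical convenience. It is not.

**Proposition 7.** *There are a convex class $\Theta$ on three points, a continuous real-valued $T$ and a strictly consistent $L$ such that $T$-proxies preserve conditional dominance, although $(T,L)$ is neither of ratio type nor of censored ratio type.*

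*Proof.* We first construct a non-affine increasing homeomorphism $g$ of $[0,1]$ and a finite measure $\nu$ with dense atoms, such that the $\nu$-barycentre of the graph of $g$ over any nondegenerate interval lies on the graph.

Call a finite planar set *admissible* if all its chords have slopes in $(1/2,2)$. Start with $S_0=\{(0,0),(1/2,2/5),(1,1)\}$, and enumerate the rationals in $(0,1)$ as $q_1,q_2,\dots$.

Suppose that points $P_i$ with abscissae $q_i$ and weights $\nu_i>0$ have been chosen for $i<n$. Suppose also that $S_{n-1}$ is admissible and contains the barycentre of each nonempty family $\{P_i:i<n,\ q_i\in I\}$, where $I$ is an interval. Let $P_n$ be the point with abscissa $q_n$ on the polygon through $S_{n-1}$. Then $S_{n-1}\cup\{P_n\}$ is admissible.

Give $P_n$ a weight $\nu_n\in(0,2^{-n}]$. Each of the finitely many new barycentres is either $P_n$ or of the form $B+\varepsilon(P_n-B)$, with $B\in S_{n-1}$ and $\varepsilon\to0$ as $\nu_n\to0$. Add these points to $S_{n-1}$ to obtain $S_n$. Points arising from the same $B$ lie on the segment from $B$ to $P_n$, so their chords have admissible slope. All other slopes are close to slopes of $S_{n-1}\cup\{P_n\}$. Hence $S_n$ is admissible for small $\nu_n$.

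The closure of $\bigcup_nS_n$ is the graph of an increasing bi-Lipschitz function $g$, which is not affine because of $S_0$. Let $\nu$ have mass $\nu_n$ at $q_n$. Its barycentres are limits of the finite ones, so they lie on the graph.

Now let $\Theta$ consist of the distributions on $\{1,2,3\}$ with masses $\xi/2$, $\eta/2$ and $1-(\xi+\eta)/2$, where $\xi,\eta\in[0,1]$. Put
$$V(q,y)=q+2(g(q)-q)\mathbf 1\{y=2\}-2\cdot\mathbf 1\{y=1\},\qquad L(x,y)=\int_{(0,x]}V(q,y)\,d\nu(q).$$
The function
$$V_F(q)=\mathbb E_F[V(q,Y)]=(1-\eta)q+\eta g(q)-\xi$$
is strictly increasing. Its zero $T(F)\in[0,1]$ depends continuously on $F$, and $L$ is strictly consistent for $T$.

For $x'<x$, let $(\bar q,g(\bar q))$ be the barycentre over $(x',x]$. Then
$$\delta_F(x,x')=\nu((x',x])\,V_F(\bar q),$$
which has the sign of $\bar q-T(F)$. So conditional dominance is preserved.

On the other hand, the jumps of $\delta_F$ recover $V_F$ at the atoms, and the functions $1$, $q$ and $g(q)$ are linearly independent. Thus $L$ has rank three. This excludes censored ratio type, and by Lemma 1 also ratio type. ∎

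## 5 Further Matching Conditions and Further Parameters

If matching $T$ is not enough, one may try to match the mean, the variance or a few quantiles as well. We now show that this helps only for losses that are locally of finite rank.

The *rank of $L$ on* $I\subset A$ is the dimension of the span of the functions $F\mapsto\delta_F(x,x')$, $x,x'\in I$. A real-valued $T$ is *identifiable* if for each $x\in A$ there is a $\Theta$-integrable $V(x,\cdot)$ such that $\mathbb E_F[V(x,Y)]=0$ exactly when $T(F)=x$.

**Theorem 8 (Number of matching conditions).** *Let $T$ be real-valued, mixture-continuous and identifiable, and assume (C).*

*(i) If the proxies of some continuous $R:\Theta\to\mathbb R^n$ preserve conditional dominance, then every open interval $I_0\subset A$ contains a nondegenerate interval on which $L$ has rank at most $n+1$.*

*(ii) If $L$ has rank $n+1$, such an $R$ exists.*

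So if $L$ has the same rank on all nondegenerate intervals, the least number of conditions is exactly the rank minus one.

*Proof.* (i): We use an elementary fact. Suppose that an affine function $\sigma$ takes both signs on a convex set, and that an affine function $f$ vanishes wherever $\sigma$ does. Then $f$ is a multiple of $\sigma$. Indeed, if $\sigma(F)>0>\sigma(G)$, evaluating $f$ at the zero of $\sigma$ in $[F,G]$ gives $f(F)/\sigma(F)=f(G)/\sigma(G)$.

Along segments, $T$ is continuous and has convex level sets, so it is monotone. Hence $\Theta_0=\{F:T(F)\in I_0\}$ is convex. An affine function vanishing on $\Theta_0$ vanishes on $\Theta$, since every segment starting in $\Theta_0$ initially stays there.

A *chain* is a sequence of functions $\sigma_i(F)=\delta_F(x_i,x_i')$, $1\le i\le j$, such that $\sigma_i$ takes both signs on $\Theta_{i-1}$, where
$$\Theta_i=\{F\in\Theta_{i-1}:\sigma_i(F)=0\}.$$
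We claim that every chain has length $j\le n$. Choose $F_i^\pm\in\Theta_{i-1}$ with $\sigma_i(F_i^+)>0>\sigma_i(F_i^-)$. For a unit vector $z\in\mathbb R^j$ put
$$F_z=\sum_{i:\,z_i\neq0} z_i^2\,F_i^{\operatorname{sign}z_i}.$$
If $j>n$, the Borsuk–Ulam theorem gives $z$ with $R(F_z)=R(F_{-z})$. Let $i$ be the first index with $z_i\ne0$. Since $\sigma_i$ vanishes at $F_l^\pm$ for $l>i$, the values $\sigma_i(F_z)$ and $\sigma_i(F_{-z})$ have opposite signs. This contradicts Lemma 2 and proves the claim.

Among the chains for which $T$ is not constant on $\Theta_j$, including the empty chain, take a longest one. Then $I=T(\Theta_j)$ is a nondegenerate interval. For distinct $x,x'\in I$, the function $\sigma(F)=\delta_F(x,x')$ takes both signs on $\Theta_j$. It thus extends the chain, and $j+1\le n$.

By maximality, $T$ has a constant value $x^*$ on the zero set of $\sigma$ in $\Theta_j$. By the elementary fact, $\mathbb E_F[V(x^*,Y)]=c\,\sigma(F)$ on $\Theta_j$. Here $c\ne0$, because $T$ is not constant. So the zero set of $\sigma$ in $\Theta_j$ is exactly the level set of $x^*$. The other level sets are convex and avoid it, so $\sigma$ has constant sign on each of them.

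Consequently, for the class $\Theta_j$ and the forecast space $I$, $T$-proxies preserve conditional dominance. By Theorem 5 and Lemma 1, the loss differences on $I$ span two dimensions as functions on $\Theta_j$. By the elementary fact, each restriction from $\Theta_{i-1}$ to $\Theta_i$ loses at most one dimension. The rank on $I$ is therefore at most $j+2\le n+1$.

(ii): The convex set $\mu(\Theta)\subset\mathbb R^{n+1}$ avoids the origin, so it lies in a closed half-space bounded by a hyperplane through the origin. Let $R$ be the orthogonal projection of $\mu/\|\mu\|$ onto this hyperplane. Then $R$ is continuous and determines the direction of $\mu$. ∎

We apply this to the standard losses for expectiles and quantiles at level $\tau\in(0,1)$ (Gneiting, 2011). For expectiles, let $\Theta$ be the distributions on $\mathbb R$ with finite mean, and let
$$L(x,y)=|\mathbf 1\{y<x\}-\tau|\,\big(\phi(y)-\phi(x)-\phi'(x)(y-x)\big),$$
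with $\phi$ strictly convex and differentiable. For quantiles, let $\Theta$ be the continuous, strictly increasing distribution functions, and let
$$L(x,y)=(\mathbf 1\{y<x\}-\tau)(g(x)-g(y)),$$
with $g$ continuous and strictly increasing.

By Theorem 1 of Ehm et al. (2016), in both cases
$$\delta_F(x,x')=\int_{x'}^xV_F(z)\,d\nu(z). \tag{6}$$
For expectiles, $d\nu=d\phi'$ and $V_F(z)=(1-\tau)\mathbb E_F(z-Y)_+-\tau\,\mathbb E_F(Y-z)_+$. For quantiles, $d\nu=dg$ and $V_F=F-\tau$.

**Corollary 9.** *Consider any of these losses, with $\tau\ne1/2$ in the case of expectiles.*

*(i) If $\delta_F=\delta_G$, then $F=G$.*

*(ii) For every $n$ and every continuous $R:\Theta\to\mathbb R^n$, there are $F,G\in\Theta$ with $R(F)=R(G)$ that rank some pair of forecasts differently.*

For quantiles, (i) is the result of Hoga and Dimitriadis (2023). For expectiles, it answers the question of Holzmann and Klar (2023). Part (ii) shows that in both cases even rankings cannot be secured by finitely many conditions.

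*Proof.* The function $V_F$ is continuous, and $\nu$ charges every open interval. So by (6), the restriction of $\delta_F$ to $I\times I$ determines $V_F$ on $I$ linearly, for any open interval $I$. For expectiles, the right derivative of $V_F$ is $\tau+(1-2\tau)F$. This gives (i) in both cases.

For (ii), note that $V_F$ is strictly increasing and affine in $F$, and that its zero is $T(F)$. Hence $T$ is identifiable and mixture-continuous. Since $\nu$ has no atoms, (C) holds.

For expectiles, point masses at distinct points of $I$ give functions $V_F$ with distinct kinks, and these are linearly independent on $I$. For quantiles, the functions $F-\tau$ also span an infinite-dimensional space on $I$. The rank is thus infinite on every interval, and Theorem 8 applies. ∎

## 6 Distribution-Valued Proxies

By Corollary 9, point proxies for tail functionals, such as the realized quantiles of Dimitriadis and Halbleib (2022), come with no general guarantee when substituted for $Y$. The way out is to use a proxy for the whole conditional distribution.

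In this section $L$ is any measurable loss on any forecast space. It may be a quantile loss, a joint loss for value at risk and expected shortfall, or a score for predictive distributions. Let
$$Y_{t+1}=r_1+\dots+r_m$$
be a sum of observed intraday returns, and assume:

**(S)** Given $\mathcal F_t$, the vector $(\epsilon_1r_1,\dots,\epsilon_mr_m)$ has the same distribution for all $\epsilon\in\{-1,1\}^m$.

This permits heavy tails and stochastic volatility, but excludes drift and intraday leverage. We replace the observation by the uniform distribution on the $2^m$ signed sums. That is, we replace $\Delta_{t+1}=d(Z_t,Z_t',Y_{t+1})$ by
$$\hat\Delta_{t+1}=2^{-m}\sum_{\epsilon\in\{-1,1\}^m}d\Big(Z_t,Z_t',\sum_{i=1}^m\epsilon_ir_i\Big).$$

**Theorem 10 (Forecast dominance testing: arbitrary losses).** *Assume (S) and $\mathbb E[\Delta_{t+1}^2]<\infty$.*

*(i) We have $\mathbb E[\hat\Delta_{t+1}\mid\mathcal F_t]=\mathbb E[\Delta_{t+1}\mid\mathcal F_t]$, so both types of dominance are preserved. The conditional and unconditional variances of $\hat\Delta_{t+1}$ are at most those of $\Delta_{t+1}$.*

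*(ii) Let $U(x,x',r)$ be measurable, and unbiased for $\mathbb E[d(x,x',\sum_i r_i)]$ under every finitely supported sign-symmetric distribution of $r$. If $U(Z_t,Z_t',r)$ is square integrable, then*
$$\operatorname{Var}(\hat\Delta_{t+1}\mid\mathcal F_t)\le\operatorname{Var}(U(Z_t,Z_t',r)\mid\mathcal F_t),$$
*with equality almost surely only if $U(Z_t,Z_t',r)=\hat\Delta_{t+1}$ almost surely.*

*(iii) Suppose that, given a $\sigma$-algebra $\mathcal H\supset\mathcal F_t$, the $r_i$ are independent $N(0,\sigma_i^2)$ with $\sum_i\sigma_i^2>0$. Then*
$$\operatorname{Var}(\hat\Delta_{t+1}\mid\mathcal H)\le\kappa\operatorname{Var}(\Delta_{t+1}\mid\mathcal H),\qquad\kappa=\frac{\sum_i\sigma_i^4}{\big(\sum_i\sigma_i^2\big)^2}.$$
*Equality holds whenever the loss difference is an affine function of $y^2$.*

For the second moment, $\hat\Delta_{t+1}$ substitutes the realized variance $\sum_ir_i^2$ for $Y_{t+1}^2$. For the fourth moment it substitutes $\sum_ir_i^4+6\sum_{i<j}r_i^2r_j^2$, the corrected realized moment of Holzmann and Klar (2023). Both are therefore optimal under (S).

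In the Gaussian simulation model of that paper, one may take $\mathcal H=\mathcal F_t$, and $\kappa=1/m$. The factor $m$ gained by realized variance is then the *smallest* gain over all functionals and losses.

Parts (i) and (ii) apply Rao–Blackwell symmetrization in the manner of Halmos (1946). Part (iii) resembles the maximal correlation inequality of Dembo et al. (2001). Ehm and Krüger (2018) also use random signs in forecast comparison, but attach them to loss differences in order to obtain critical values.

*Proof.* (i): Let $\mathcal G$ be generated by $\mathcal F_t$ and $|r_1|,\dots,|r_m|$. By (S), conditioning a function of $(Z_t,Z_t',r)$ on $\mathcal G$ amounts to averaging it over signs. Thus $\hat\Delta_{t+1}=\mathbb E[\Delta_{t+1}\mid\mathcal G]$. The claims follow from the tower property and the decomposition of variance.

(ii): Apply unbiasedness to the uniform distribution on the sign changes of a fixed vector $r$. This shows that $U$ and $d$ have the same sign average at every $r$. Hence $\mathbb E[U(Z_t,Z_t',r)\mid\mathcal G]=\hat\Delta_{t+1}$, and the variances differ by $\mathbb E[(U(Z_t,Z_t',r)-\hat\Delta_{t+1})^2\mid\mathcal F_t]$.

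(iii): Work conditionally on $\mathcal H$, and write $f=d(Z_t,Z_t',\cdot)$, $Y=Y_{t+1}$ and $\sigma^2=\sum_i\sigma_i^2$. Let $Y'=\sum_i\epsilon_ir_i$, with independent uniform signs $\epsilon_i$. Then
$$\mathbb E[f(Y)f(Y')]=\mathbb E[f(Y)\hat\Delta_{t+1}]=\mathbb E[\hat\Delta_{t+1}^2].$$
Given $\epsilon$, the pair $(Y,Y')$ is Gaussian, with variances $\sigma^2$ and correlation $\varrho=\sum_i\epsilon_i\sigma_i^2/\sigma^2$.

Expand $f(y)=\sum_lc_lH_l(y/\sigma)$ in orthonormal Hermite polynomials. For standard Gaussian variables $\xi,\xi'$ with correlation $\varrho$, the expectation $\mathbb E[H_l(\xi)H_{l'}(\xi')]$ is $\varrho^l$ if $l=l'$ and zero otherwise. Therefore
$$\operatorname{Var}(\hat\Delta_{t+1})=\sum_{l\ge1}c_l^2\,\mathbb E[\varrho^l],\qquad\operatorname{Var}(\Delta_{t+1})=\sum_{l\ge1}c_l^2.$$
The odd moments of $\varrho$ vanish. For even $l\geq2$ we have $\mathbb E[\varrho^l]\le\mathbb E[\varrho^2]=\kappa$. If $f$ is affine in $y^2$, only $l=2$ contributes. ∎

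In practice one can average over $B$ independently drawn sign vectors. This keeps the conditional mean, and adds $\big(\operatorname{Var}(\Delta_{t+1}\mid\mathcal F_t)-\operatorname{Var}(\hat\Delta_{t+1}\mid\mathcal F_t)\big)/B$ to the conditional variance.

## 7 Diebold–Mariano Testing

Theorem 10, like the theorem that it extends, concerns the variance of a single loss difference. The local power of the test of Diebold and Mariano (1995) depends instead on the long-run variance
$$\omega^2(\Delta)=\sum_{j\in\mathbb Z}\operatorname{Cov}(\Delta_0,\Delta_j).$$
The two can move in opposite directions.

To see this, let the $Y_t$ be independent standard normal, and use squared loss. Compare $Z_t=cY_t+b$ with $Z_t'=Z_t-1$. The proxy $\tilde Y_{t+1}=0$ is conditionally unbiased and has no variance. The loss differences for the observation and for the proxy are
$$\Delta_{t+1}=2b-1+2cY_t-2Y_{t+1},\qquad\hat\Delta_{t+1}=2b-1+2cY_t.$$
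Their long-run variances are $4(1-c)^2$ and $4c^2$. For $1/2<c<1$, the noiseless proxy thus *lowers* the asymptotic power against alternatives with $2b-1$ of order $n^{-1/2}$, where $n$ is the sample size. The ratio of the long-run variances is unbounded as $c\to1$.

**Proposition 11.** *Let $(\Delta_t,\hat\Delta_t)$ be adapted and stationary, with absolutely summable auto- and cross-covariances. Suppose that $W_t=\Delta_t-\hat\Delta_t$ is a martingale difference sequence with $s^2=\mathbb E[W_0^2]>0$, and put $\Gamma=\sum_{j\ge0}\operatorname{Cov}(W_0,\hat\Delta_j)$. Then*
$$\omega^2(\hat\Delta+aW)=\omega^2(\hat\Delta)+2a\Gamma+a^2s^2,\qquad a\in\mathbb R.$$
*In particular, the proxy lowers the long-run variance if and only if $\Gamma>-s^2/2$. The combination with $a=-\Gamma/s^2$ is never worse than either $\Delta$ or $\hat\Delta$.*

*Proof.* Expand the long-run variance. The martingale property gives $\omega^2(W)=s^2$ and $\operatorname{Cov}(W_0,\hat\Delta_j)=0$ for $j<0$. Now set $a=1$, respectively minimize over $a$. ∎

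The last combination is a control variate estimator. If the conditional expected loss difference is constant, as under equal conditional predictive ability (Giacomini and White, 2006), both sequences are serially uncorrelated. The gains of Theorem 10 then carry over in full to the long-run variance.

## 8 Concluding Remarks

Moments and ratios of moments are essentially the only functionals whose forecasts can be compared by means of a proxy that matches the functional alone. For expectiles and quantiles, finitely many further conditions do not help. A proxy for the whole conditional distribution does, and in the Gaussian model it gains at least as much as realized variance gains for volatility.

The results have limits. Theorem 8 is proved for real-valued identifiable functionals, and its rank bound is local. Theorem 10 relies on sign symmetry, and we have not studied its bias under leverage or its performance on data.
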